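\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\NN}{\mathcal N}
\newcommand{\head}[1]{\vspace{2ex}\noindent\underline{\bf #1}\par\nobreak\vspace{1ex}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf ABSORPTION BY FAT BLACK HOLES IN STRING THEORY TO ALL ORDERS IN THE COUPLING}\\
\vspace{5ex}
{\bf ABSTRACT}
\end{center}

The D-brane model of a five-dimensional black hole reproduces its absorption cross-section when the excitations of the branes are treated as a free gas. We ask whether interactions spoil this agreement for fat black holes, whose thermal wavelength exceeds the size of the compact circle. Conformal symmetry does not fix the answer there, and the known arguments based on modular invariance do not apply. We show that, at any nonzero left and right temperatures, all connected correlators of single-cycle operators in the D1-D5 orbifold theory become at large $Q_1Q_5$ sums over images of correlators on the infinite line. It follows that the entropy, and the cross-sections of all twenty minimal scalars, are uncorrected at every order of planar perturbation theory in the moduli, including the interaction which splits and joins long strings. The cross-section equals the classical one in both frequency dependence and numerical coefficient.

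\setcounter{section}{-1}
\section{Introduction}

Bound states of D1- and D5-branes account for the entropy of a class of five-dimensional black holes \cite{sv}, and also for the way these black holes absorb and emit. Dhar, Mandal and Wadia \cite{dmw} showed that the microscopic model has a nonvanishing classical absorption cross-section, equal to the horizon area up to a numerical factor. Das and Mathur \cite{dm} found that the factor is one, and Maldacena and Strominger \cite{ms} matched the whole frequency dependence in the dilute gas region. These calculations use a free gas on a long string, while the geometry is reliable only at strong coupling. Why do the interactions not matter? The question was raised in \cite{dmw} and is reviewed in \cite{review}.

Several partial answers are known. Maldacena \cite{malda} argued that the same sigma model describes the low energy physics at weak and at strong string coupling, and Das \cite{das} examined one-loop corrections on a single D-string. The sigma model is, however, an interacting conformal field theory, and supergravity is valid far from its solvable orbifold point. David, Mandal and Wadia \cite{david} observed that the minimal scalars couple to exactly marginal operators, whose two-point function on the infinite line is fixed by symmetry. This settles the matter when the circumference $\ell=2\pi R$ of the circle is much larger than the inverse temperature $\beta$. Building on \cite{hks}, Kraus, Sivaramakrishnan and Snively \cite{kss} reached all $\ell>\beta$, under assumptions on the spectrum and on matrix elements. Belin, Bintanja, Castro and Knop \cite{bbck} obtained the black hole two-point function in the same range, for untwisted operators in the undeformed orbifold.

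The black holes of \cite{dmw} lie on the other side, $\ell\ll\beta$. They are the fat black holes of \cite{malsus}. Their correlators are torus correlators in non-BPS states, so neither conformal symmetry nor supersymmetry determines them. The free gas has a continuous spectrum only because the strings are multiply wound, and the interaction cuts and rejoins just these strings.

In this paper we treat all values of $\ell/\beta$ and all orders in the interaction. Let $N=Q_1Q_5$, let $G$ be the five-dimensional Newton constant, and let $\beta_{L,R}=1/T_{L,R}$ be any two finite inverse temperatures. We show that, at leading order in $N$, each of the twenty minimal scalars has the cross-section
\begin{equation}
\sigma(\omega)=4\pi^2GNR\,\omega\,(1+\rho_L+\rho_R),\qquad
\rho_{L,R}=\frac1{e^{\beta_{L,R}\omega/2}-1},
\label{main}
\end{equation}
with no correction at any order in the 't~Hooft coupling. This is the classical cross-section. The formula itself is that of \cite{ms}. What is new is its derivation in the interacting theory for fat black holes.

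We obtain (\ref{main}) from a formula which expresses correlators on the circle as sums over images. The idea of such formulae goes back to large $N$ volume independence \cite{ek}, and has been used for thermal and holographic theories in \cite{inherit,shag}. The closest result we know is that of Gaberdiel and Guo \cite{gg}, who found an image formula, including the twist deformation, in particular pure states made of cycles of equal length. In a thermal ensemble all cycle structures and all excitations must be summed. The natural large $N$ expansion of this sum has a Hagedorn divergence in absolute value when $\ell<\beta$ \cite{keller}. Our main step is to control it by an estimate on individual covering surfaces, using a theorem of Eskin, Kontsevich and Zorich \cite{ekz}.

The plan is as follows. Section 1 describes the model and Section 2 proves the estimate. In Section 3 we take the large $N$ limit, and in Section 4 we turn on the interaction. Section 5 gives the absorption and decay rates, which are compared with the classical wave analysis in Section 6. Section 7 states the limitations of the result.

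\section{Microscopic Model}

The low energy theory of the branes is a deformation of the orbifold ${\rm Sym}^N(T^4)$, with central charge $6N$ \cite{david}. We expand around the torus whose four bosons are equivalent to eight fermions summed over spin structures, the $SO(8)$ point. With the four superpartners $\psi$, one copy of the theory (the seed) then has twelve free Majorana fermions of each chirality. Changes of the torus are included among the deformations of Section 4.

The fermions $\psi$ are periodic around the circle $x\sim x+\ell$. The black hole is the ensemble
\begin{equation}
Z_N={\rm Tr}\,e^{-\beta_LP_L-\beta_RP_R},
\end{equation}
where $P_L\pm P_R$ are the energy above the Ramond ground state and the momentum. The inverse Hawking temperature is $\beta=(\beta_L+\beta_R)/2$. Points of the Euclidean torus are labelled by
\begin{equation}
z=x+i\beta_Ls,\qquad \bar z=x-i\beta_Rs,\qquad s\sim s+1,
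\end{equation}
and $\psi$ is antiperiodic in $s$. The parameters $\ell,\beta_L,\beta_R$ are arbitrary and are held fixed as $N\to\infty$.

A single-cycle operator $O$ of twist $m$ is $N^{-m/2}$ times the sum, over all $m$-cycles, of a twist field with a fixed excitation. For $m=1$ it is $N^{-1/2}$ times the sum of a seed operator over the copies. Sixteen of the twenty moduli have $m=1$ and four have $m=2$.

A correlator of such operators is a sum of seed amplitudes over $N$-sheeted covers of the torus, branched at the insertions \cite{lm,prr}. The genus of each component of the cover is bounded in terms of the twists. Its amplitude is therefore a sum of a bounded number of products $F(\Sigma_L)\overline{F'(\Sigma_R)}$. Here $F$ and $F'$ are chiral amplitudes of twelve free fermions, and $\Sigma_{L,R}$ is the component with the real flat metric $dx^2+\beta_{L,R}^2ds^2$. We chose the $SO(8)$ point for this factorization, which lets us treat $\beta_L\ne\beta_R$ by real geometry.

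\head{The crossed channel}

Let us quantize on the $s$ circle and regard $x$ as time. The states form a Fock space of strings, winding $r=1,2,\dots$ times around the $s$ circle, with total winding $N$ \cite{dmvv}. The Hamiltonian is $H-Nf$, where
\begin{equation}
H=2\pi(T_LL_0+T_R\bar L_0),\qquad f=\frac\pi2(T_L+T_R).
\end{equation}
Only one single-string state has $H=0$, namely the vacuum of a string with $r=1$. We call its annihilation operator $a$, and those of all other states $b$. The $b$ states have $H\ge E_0=\pi\min(T_L,T_R)$.

Let $\NN$ be the total winding of the $b$ strings. The number of $a$ strings is $N-\NN$, so the Hilbert space is the part of the $b$ Fock space with $\NN\le N$. For $\ell>x_1>\dots>x_n>0$,
\begin{equation}
Z_N\langle O_1\cdots O_n\rangle=e^{Nf\ell}\,\Str_{\NN\le N}\big(e^{-\ell H}O_1(z_1)\cdots O_n(z_n)\big).
\label{trace}
\end{equation}
The supertrace appears because $\psi$ is periodic in $x$.

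Consider a thin annulus of the torus containing an operator of twist $m$. The piece of the cover which contains the insertion has Euler characteristic $1-m$. If its genus is $\gamma$, it has $m+1-2\gamma$ boundary circles. Hence
\begin{equation}
O=N^{-m/2}\sum_{p,q\le m}a^{\dagger p}a^q\,B_{pq},
\label{vertex}
\end{equation}
where $B_{pq}$ is independent of $N$, is normal ordered in $b,b^\dagger$, and has terms of degree $m+1-p-q-2\gamma$ with $\gamma\ge0$.

We would like to remove the restriction $\NN\le N$ in (\ref{trace}). For a fat black hole this can work only through cancellations, which we now establish.

\section{Amplitudes on Covering Surfaces}

Throughout this section $C$ denotes a constant which is independent of the size of the surface.

\head{A bound on chiral amplitudes}

Let $\Sigma$ be a connected translation surface, that is, a Riemann surface with a flat metric $|dz|^2$ and conical points. We fix its genus, its cone angles and a nonzero number of marked points, which include the conical points. Suppose that its area is at most $A\ge2$, and that every geodesic from a marked point to a marked point has length at least $\epsilon$.

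By a cylinder we mean a maximal family of parallel closed geodesics avoiding the marked points. Its modulus $\mu$ is its area divided by its squared circumference. Two crossing cylinders have $\mu\mu'\le1$. We call a cylinder long if $\mu\ge\mu_0$, with $\mu_0$ a large constant. Long cylinders are therefore disjoint. We call a cylinder NS or R according as $\psi$ is antiperiodic or periodic around it.

Let $F$ be a chiral amplitude on $\Sigma$, in any spin structure, with fixed states at the marked points. We claim that
\begin{equation}
|F|\le CA^C\exp\Big(\frac\pi2\sum_{\rm long\ NS}\mu\Big).
\label{bound}
\end{equation}

To prove this, round off the cones inside discs of radius $\epsilon/4$, in the same way for all surfaces. This changes $F$ by a fixed factor. We compare $F$ with the partition function of one noncompact boson, $Z_b=(\det'\Delta/{\rm Area})^{-1/2}$.

Theorem 8 of \cite{ekz} states that, for surfaces of unit area with given cone angles,
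\begin{equation}
-\log{\det}'\Delta=\frac\pi3\sum_{\rm long}\mu+O(1+|\log l|).
\end{equation}
Here $l$ is the length of the shortest geodesic joining conical points, and the determinant is taken with the cones rounded off, relative to a fixed reference surface. In genus one the same estimate follows from the Dedekind eta function. For us $l\ge\epsilon/\sqrt A$. Restoring the area and the rounding radius costs a power of $A$, and marked points which are not conical change $\sum\mu$ by a bounded amount. Thus
\begin{equation}
Z_b\le CA^C\exp\Big(\frac\pi6\sum_{\rm long}\mu\Big).
\label{boson}
\end{equation}

The ratio $W=|F|^2/Z_b^6$ has no Weyl anomaly. It depends only on the pointed spin curve and on the local coordinates used to insert the states. Let us first use the cusp coordinates $w$ of the hyperbolic metric on the punctured surface, which vary continuously up to the boundary of moduli space.

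The compactified moduli space is covered by finitely many plumbing charts, with neck parameters $q_e$. In each chart, using a metric in which the necks are flat tubes, the sewing expansion gives
\begin{equation}
|F|^2\le C\prod_e|q_e|^{2h_e-1/2},\qquad
Z_b\ge\frac1C\prod_e\frac{|q_e|^{-1/12}}{(1+|\log|q_e||)^{1/2}}.
\end{equation}
The logarithms come from the momentum integrals of the boson, and $h_e$ is the lowest weight in the neck. Always $h_e\ge0$, and $h_e\ge1/4$ if the four fermions $\psi$ are periodic. Therefore
\begin{equation}
W\le C\prod_e|q_e|^{2h_e}(1+|\log|q_e||)^3 .
\end{equation}

Up to a bounded error, $|\log|q_e||/2\pi$ is the largest modulus of an annulus homotopic to the neck $e$. This is at most $A/\epsilon^2$, since every curve around the neck has flat length at least $\epsilon$. Also, each long cylinder is homotopic to its own neck, for which $|q_e|\le Ce^{-2\pi\mu}$. It follows that
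\begin{equation}
W\le CA^C\exp\Big(-\pi\sum_{\rm long\ R}\mu\Big).
\label{ratio}
\end{equation}

The states are actually specified in the coordinates $\zeta=(z-z_i)^{1/m}$. A disc of fixed radius in $\zeta$ is embedded in $\Sigma$, so $w(\zeta)$ maps it univalently into the unit disc. The Schwarz lemma bounds $w'(0)$, and the Koebe estimates bound the ratios $w^{(k)}(0)/w'(0)$. The change of coordinate acts on a state as $w'(0)^{L_0}$ times a polynomial in these ratios and the $L_{k>0}$. Since $L_0\ge0$, the states remain in a bounded set, and (\ref{ratio}) still holds. Combining (\ref{boson}) and (\ref{ratio}) gives (\ref{bound}).

\head{Convergence of the crossed channel}

Choose one term $B_i$ of (\ref{vertex}) for each operator, with equal total numbers of $a$ and $a^\dagger$. On the unrestricted $b$ Fock space define the power series
\begin{equation}
K(y)=\sum_MK_My^M=\Str\big(y^\NN e^{-\ell H}B_1\cdots B_n\big),\qquad
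\Xi(y)=\Str\big(y^\NN e^{-\ell H}\big).
\end{equation}
Each coefficient is finite. We shall show that, for some $\delta>0$,
\begin{equation}
K(y)\ \hbox{and}\ \log\Xi(y)\ \hbox{are analytic for}\ |y|<e^\delta .
\label{analytic}
\end{equation}
The estimates will be uniform when the points $z_i$ stay a fixed distance apart.

By Wick's theorem $K/\Xi$ is a sum of diagrams. A line is a string of winding $r$, which travels a distance $L$ between two vertices and may go round the $x$ circle many times. Each passage through $x=0$ has weight $y^r$. The level matching projector on the line is an average over $r$ rotations. A diagram is thus a sum of surfaces built from tubes. We call the tubes with $r=1$ thermal.

Each leg $a$ or $a^\dagger$ is a thermal tube carrying only the vacuum, and we join these legs in pairs by tubes of length at most $\ell$. At order $y^M$ the result is a cover of the torus of degree $d$, with $M\le d\le M+C$. Each of its thermal tubes carries either the projector on the vacuum or the complementary projector. The number of tubes is bounded, and their windings, lengths and attachments are described by a bounded number of integers of size $O(d)$. So the number of surfaces, counted with their combinatorial weights, is at most $Cd^C$.

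Let $u\ell=\sum_{r\ge2}rL$ measure the size of the non-thermal tubes, and ignore the projectors for a moment. A closed geodesic on $\Sigma_L$ has a period $j\ell+ik\beta_L$ with integers $j,k$, and it is NS exactly when $k$ is odd. The thermal tubes are the cylinders with $(j,k)=(0,\pm1)$. Every other NS cylinder has squared circumference at least $\beta_L^2/\theta_L$, where
\begin{equation}
\theta_L=\max\Big(\frac{\beta_L^2}{\beta_L^2+\ell^2},\frac19\Big)<1 .
\end{equation}
Removing the vacuum energy, as we did in (\ref{trace}), multiplies $F(\Sigma_L)$ by $\exp(-\pi\,{\rm Area}/2\beta_L^2)$. This cancels the contribution of the long thermal tubes to (\ref{bound}). The remaining area is at least $u\ell\beta_L$, so the normalized amplitude obeys
\begin{equation}
|F(\Sigma_L)|\le Cd^C\exp\Big(-\frac{\pi(1-\theta_L)\ell}{2\beta_L}\,u\Big).
\label{gain}
\end{equation}
The same holds for $\Sigma_R$. Nothing here requires $\ell>\beta_L$. The cylinders of period $\ell$, which are the thinnest ones for a fat black hole, are of type R and do not appear in (\ref{bound}).

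We now restore the projectors. The weights in a thermal tube are half-integers, so $F(\Sigma_L)$ depends on its length through a power series in $\xi=e^{-\pi L/\beta_L}$. The constant term is the vacuum part, and twisting the tube gives $\xi$ a phase.

Put $L_*=\mu_0\max(\beta_L,\beta_R)$, and change $L$ by a multiple of $\ell$ so that $L_*\le L<L_*+\ell$. The tube is then long, so the other long cylinders lie outside it and are unaffected by a twist. Hence (\ref{gain}) holds for every phase of $\xi$. Once all thermal tubes have bounded length, we may also replace $d$ in it by $u+C$.

Cauchy's inequality now bounds the constant term by (\ref{gain}). For a tube whose original length was $L\ge L_*+2\ell$, it bounds the rest of the series by the same quantity times $Ce^{-\pi L/\beta_L}$. For a shorter tube we write the non-vacuum part as the whole amplitude minus the constant term. We do this for all thermal tubes together, and for both chiralities. Each surface then contributes at most
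\begin{equation}
C(1+u)^C\exp\Big[-\delta_1\Big(u+\sum{}'L/\ell\Big)\Big],\qquad\delta_1>0,
\end{equation}
where $\sum'$ runs over the thermal tubes from which the vacuum is projected out.

Adding up the area of the cover gives $u+\sum'L/\ell\ge d-C\ge M-C$. The coefficient of $y^M$ in $K/\Xi$ therefore decays exponentially in $M$.

Finally,
\begin{equation}
\log\Xi(y)=\sum_{r,k\ge1}\frac{y^{rk}}k\,\Str_r\,e^{-k\ell H},
\end{equation}
where $\Str_r$ runs over the single-string $b$ states of winding $r$. The terms with $r=1$ decay because of the gap $E_0$. A term with $r\ge2$ is an average of torus amplitudes with $u=rk$, and (\ref{gain}) applies to these after marking one point. This proves (\ref{analytic}).

\section{Classical Limit}

The classical limit is $N\to\infty$. Below, $\delta$ is decreased when necessary to absorb powers of $N$.

On a state with $N-M$ vacuum strings, the operators $a,a^\dagger$ in a given term of (\ref{trace}) produce a polynomial $\mathcal P(N-M)$. It vanishes if an intermediate state would violate $\NN\le N$. The supertrace in (\ref{trace}) is thus exactly
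\begin{equation}
N^{-\sum m_i/2}\sum_{\rm terms}\ \sum_{M\le N}\mathcal P(N-M)K_M .
\end{equation}
By (\ref{analytic}) we may extend the sum to all $M$ with an exponentially small error. Since $\Xi(1)\neq0$, we get
\begin{align}
\log Z_N&=Nf\ell+\log\Xi(1)+O(e^{-\delta N}),\label{free}\\
\langle O_1\cdots O_n\rangle&=\mathcal C(1)+O(e^{-\delta N}),
\end{align}
where
\begin{equation}
\mathcal C(y)=\frac{N^{-\sum m_i/2}}{\Xi(y)}\sum_{\rm terms}\mathcal P(N-y\partial_y)K(y).
\end{equation}
This is a finite sum of powers of $N$, with coefficients analytic for $|y|<e^\delta$. The same is true of its connected part $\mathcal C_c(y)$. We can therefore identify the coefficients from their Taylor series at $y=0$.

At each order in $y$ the value of $\NN$ is bounded. We may then write the matrix elements of $a$ as square roots of $N-\NN$, in the manner of Holstein and Primakoff, and expand in $1/N$. Each further power of $1/N$ brings at most two further oscillators, and normal ordering only removes oscillators in pairs. So (\ref{vertex}) becomes
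\begin{equation}
\sqrt N\,O=\sum_{l,j\ge0}N^{1-l/2-j}\,V_{lj},
\end{equation}
with $V_{lj}$ normal ordered, of degree $l$ in $b,b^\dagger$, and independent of $N$.

A connected Wick diagram with $n$ such vertices and $I$ lines has order $N^{n-I-\sum j}$. Since $I\ge n-1$, the largest power is $N$, and it comes from the trees with all $j=0$. As an identity of power series in $y$, we thus find that $N^{n/2-1}\mathcal C_c(y)$ equals the sum of these trees, up to terms of order $1/N$.

A line carrying a state of energy $E$ and winding $r$, between vertices at separation $x$, has the propagator
\begin{equation}
\sum_{k\ge0,\ x+k\ell>0}y^{rk}e^{-E(x+k\ell)} .
\end{equation}
Because of the supertrace this holds for fermions as well as bosons. In a tree $r\le\sum m_i$, since cutting a line separates the tree and each vertex changes $\NN$ by at most $m_i$. For given integers $k$, a tree is therefore a finite combination of genus zero amplitudes. These decay exponentially with the lengths of the lines, because $E\ge E_0$. The sums over $k$ converge for $|y|\le1$, and we may set $y=1$.

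A tree has $n-1$ lines. Choosing $k$ on each of them is the same as translating $z_2,\dots,z_n$ independently by multiples of $\ell$. Moreover, the same vertices with the propagator $\theta(x)e^{-Ex}$ compute the correlator on the infinite thermal cylinder $x\in\mathbb R$. Let $\mathcal G$ be the large $N$ limit of $N^{n/2-1}$ times the connected correlator on that cylinder. We have shown that
\begin{equation}
N^{n/2-1}\langle O_1(z_1)\cdots O_n(z_n)\rangle_c
=\sum_{k_2,\dots,k_n\in\mathbb Z}\mathcal G(z_1,z_2+k_2\ell,\dots,z_n+k_n\ell)+O(1/N).
\label{images}
\end{equation}
This holds for all single-cycle operators and all $\ell,\beta_L,\beta_R$. It is uniform on compact sets of distinct points, and extends by continuity to distinct points with equal $x$.

\section{Interactions}

We now add $g\sqrt N\int d^2z\,\Phi$ to the action, where $\Phi$ is any normalized combination of the twenty moduli. For the twisted moduli this is the 't~Hooft scaling \cite{prr}. The free gas is at $g=0$, and supergravity is at large $g$.

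\head{The planar series}

The coefficient of $g^k$ in a connected correlator is an integral of the connected correlator with $k$ extra insertions of $\sqrt N\Phi$. By (\ref{images}) the integrand has the same order in $N$ for every $k$. The planar series is defined, as usual, by taking $N\to\infty$ in the integrand.

We perform the integrals one at a time. In each we remove discs of radius $\eta$ around the other insertions and discard the terms which diverge as $\eta\to0$. This is a local subtraction \cite{rsz}. We also allow finite local counterterms with 't~Hooft scaling. In terms of $X_i=O_i/\sqrt N$, the action may be corrected by $N$ times a polynomial in the $X_i$, and each $X_i$ may be corrected by such a polynomial. The coefficients are power series in $g$, independent of $N$ and $\ell$.

We take one property of the deformed theory as input, the standard one that the moduli are exactly marginal \cite{david}. It means that the counterterms can be chosen so that the theory stays superconformal, with central charge $6N$, and the moduli $O_a$ stay primary with weights $(1,1)$. We assume nothing about its other operators or its thermal states.

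We claim that every coefficient of the planar series on the torus is the image sum of the corresponding coefficient on the cylinder. In view of (\ref{images}), it is enough to check that this relation survives the two operations from which the series is built.

The first operation is taking products of operators. A connected correlator of $V$ products of $X$'s is a sum of products of connected correlators of single $X$'s, which we call blocks. Draw a graph with one edge from each product to the block of each of its factors. This graph is connected. Give each product its factor $N$, and recall that a block of $p$ fields has order $N^{1-p}$. A term with $V'$ blocks and $I$ edges then has order $N^{V+V'-I}$, so only trees contribute at leading order. In a tree no block contains two factors at the same point. The image sums of the separate blocks combine, as in Section 3, into one image sum over the positions of the products.

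The second operation is integration over a point, say $z_n$. The sum over $k_n$ unfolds the integral over the torus into an integral over the cylinder, with discs removed around all images of the other points. In the term with given $k_2,\dots,k_{n-1}$, the integrand is singular only at $z_1$ and at the points $z_i+k_i\ell$. At all other images it is smooth, so the discs there contribute $O(\eta^2)$. What remains as $\eta\to0$ is precisely the subtracted integral on the cylinder.

All the sums in this step converge. The cylinder correlators decay exponentially in the spread of their points, and so do the coefficients in their short distance expansions, which are correlators of composite operators. Integration over one point preserves this decay. The claim follows by induction on the number of integrations.

\head{Non-renormalization}

The cylinder is conformal to the plane, by $z\mapsto e^{2\pi T_Lz}$ and $\bar z\mapsto e^{2\pi T_R\bar z}$. On it the one- and two-point functions of the $O_a$ are fixed by conformal symmetry. Choose the $O_a$ orthonormal in the Zamolodchikov metric of the deformed theory. Then on the torus, at leading order in $N$ and to all orders in $g$,
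\begin{equation}
\langle O_a(z)O_b(0)\rangle=\delta_{ab}\sum_{k\in\mathbb Z}
\left[\frac{\pi T_L}{\sinh\pi T_L(z+k\ell)}\right]^2
\left[\frac{\pi T_R}{\sinh\pi T_R(\bar z+k\ell)}\right]^2 .
\label{two}
\end{equation}

Similarly $\partial_g\log Z_N$ is the integrated one-point function of a modulus, the zero of energy being fixed by supersymmetry. This vanishes on the cylinder. So the leading term of (\ref{free}) is uncorrected, and the entropy is
\begin{equation}
S=\pi N\ell\,(T_L+T_R)
\label{entropy}
\end{equation}
to all orders in $g$.

\section{Absorption and Decay}

As in \cite{dmw}, a long wavelength scalar couples to the branes through its value at their position. For a canonically normalized minimal scalar $\varphi$,
\begin{equation}
S_{int}=\kappa\int dt\int_0^\ell dx\ \varphi(t,\vec x=0)\,O(t,x),
\end{equation}
where $O$ is a normalized modulus.

The constant $\kappa^2$ is the ratio of the Zamolodchikov metric to the metric in the kinetic term of the scalars. Both are invariant metrics on the irreducible symmetric space $SO(4,5)/(SO(4)\times SO(5))$. Their ratio is therefore the same for all twenty scalars and for all $g$. This argument is due to \cite{david}.

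We may evaluate $\kappa$ for the component $h=h_{67}$ of the torus metric. Its kinetic term is $-(\partial h)^2/32\pi G$, so $h=\sqrt{16\pi G}\,\varphi$. It couples to $\sum\partial_\alpha X^6\partial^\alpha X^7$, summed over the $N$ copies, with canonical bosons $X$. This operator has the two-point function $N/(2\pi^2|z|^4)$. Hence
\begin{equation}
\kappa^2=\frac{8GN}\pi .
\label{kappa}
\end{equation}

Let $\nu(d\omega)$ be the weight of transitions in which the black hole gains energy $\omega$ at fixed momentum. It is determined by
\begin{equation}
\int_0^\ell dx\,\langle O(z)O(0)\rangle=\int\nu(d\omega)\,e^{-\beta\omega s},\qquad0<s<1 .
\label{laplace}
\end{equation}
A wave $\varphi_0\cos\omega t$ carries the energy flux $\omega^2\varphi_0^2/2$. By the golden rule it is absorbed at the rate $2\pi(\kappa\varphi_0/2)^2\ell\,d\nu/d\omega$. The reverse transitions occur at $e^{-\beta\omega}$ times this rate. The net cross-section is therefore
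\begin{equation}
\sigma(\omega)=\frac{\pi\kappa^2\ell}\omega\,(1-e^{-\beta\omega})\,\frac{d\nu}{d\omega}.
\label{golden}
\end{equation}

The image sum in (\ref{two}) extends the $x$ integral in (\ref{laplace}) to the whole line. We use
\begin{equation}
\left[\frac{\pi T}{\sinh\pi Tz}\right]^2=-\int_{-\infty}^\infty\frac{p\,e^{ipz}\,dp}{1-e^{-p/T}},\qquad0<{\rm Im}\,z<1/T,
\end{equation}
and its analogue for $\bar z$. The $x$ integral sets the two momenta equal to $\omega/2$, and we obtain
\begin{equation}
\frac{d\nu}{d\omega}=\frac\pi4\,\omega^2(1+\rho_L)(1+\rho_R).
\label{nu}
\end{equation}
At finite $N$ the measure $\nu$ is a sum of delta functions. At $g=0$, the continuity theorem for Laplace transforms shows that it tends to (\ref{nu}) after smearing over any fixed range of frequencies. At every higher order in $g$, the planar correction to the left side of (\ref{laplace}) vanishes identically.

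Inserting (\ref{kappa}) and (\ref{nu}) in (\ref{golden}) gives the cross-section (\ref{main}). The corresponding decay rate is
\begin{equation}
d\Gamma=\frac{\sigma(\omega)}{e^{\beta\omega}-1}\frac{d^4k}{(2\pi)^4}
=4\pi^2GNR\,\omega\,\rho_L\rho_R\,\frac{d^4k}{(2\pi)^4}.
\end{equation}
The ratio $e^{\beta\omega}$ between absorption and decay is the ratio of degeneracies to which \cite{dmw} traced the one-way character of the horizon. We now see that the two rates are separately uncorrected.

\section{Comparison with the Classical Wave Analysis}

Let $r_1,r_5$ be the charge radii of the black hole, so that $r_1^2r_5^2=4GNR/\pi$. In the dilute gas region, and for $\omega r_1,\omega r_5\ll1$, the massless wave equation gives \cite{ms}
\begin{equation}
\sigma_{cl}=\pi^3r_1^2r_5^2\,\omega\,
\frac{e^{\beta\omega}-1}{(e^{\beta_L\omega/2}-1)(e^{\beta_R\omega/2}-1)} .
\end{equation}
The fraction equals $1+\rho_L+\rho_R$, and the prefactor is $4\pi^2GNR\,\omega$. Thus $\sigma_{cl}$ coincides with (\ref{main}).

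The horizon area is $A_h=2\pi^3r_1^2r_5^2(T_L+T_R)$. Taking $\omega\to0$ in (\ref{main}) and using (\ref{entropy}), we get
\begin{equation}
\sigma(0)=4GS=A_h ,
\end{equation}
where $\sigma$ and $S$ have both been computed in the interacting microscopic theory.

\section{Concluding Remarks}

We have shown that the entropy and the absorption cross-section of a near extremal D1-D5 black hole agree with their classical values to all orders of planar perturbation theory, however small the circle is compared with the thermal wavelength. At large $N$, connected correlators are sums of tree diagrams, and these see the circle only through images. On the infinite line conformal symmetry then fixes the answer. Since (\ref{images}) holds for all single-cycle operators, the same reasoning gives the frequency dependence for the other protected operators, and reduces nonlinear response to a calculation on the line.

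Supersymmetry enters the estimate through the vanishing of the Ramond ground state energy, which removes the R cylinders from (\ref{bound}). If $\psi$ were antiperiodic in $x$, the cylinders of period $\ell$ would be NS and (\ref{gain}) would fail at low temperature. This is how the Hawking--Page transition would appear in our calculation.

The result has two limitations. First, it is perturbative in $g$. We have not excluded terms which vanish to all orders, or a phase transition at finite $g$. If the planar two-point function is analytic along a path to the supergravity region, our result extends there, but we have not proved this analyticity.

Second, we work in the canonical ensemble and keep the temperatures fixed as $N\to\infty$. The left and right momentum numbers are then $N(\pi RT_{L,R})^2$, and they may be arbitrarily small fixed fractions of $Q_1Q_5$. Our constants are not uniform as these fractions tend to zero together with $1/N$, as they do in the particular scaling of \cite{dmw}. Nor do we reach temperatures of order $1/NR$, where quantum gravitational corrections to near extremal absorption are expected to be large \cite{emparan}. It would be interesting to follow the $1/N$ expansion of Section 3 into that region.

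\begin{thebibliography}{99}
\bibitem{sv} A. Strominger and C. Vafa, hep-th/9601029; C. Callan and J. Maldacena, hep-th/9602043.
\bibitem{dmw} A. Dhar, G. Mandal and S.R. Wadia, hep-th/9605234.
\bibitem{dm} S.R. Das and S.D. Mathur, hep-th/9606185.
\bibitem{ms} J. Maldacena and A. Strominger, hep-th/9609026.
\bibitem{review} S.R. Das and S.D. Mathur, gr-qc/0105063, Section 6.3.
\bibitem{malda} J. Maldacena, hep-th/9611125.
\bibitem{das} S.R. Das, hep-th/9703146.
\bibitem{david} J.R. David, G. Mandal and S.R. Wadia, hep-th/9907075; hep-th/0203048, and references therein.
\bibitem{hks} T. Hartman, C.A. Keller and B. Stoica, arXiv:1405.5137.
\bibitem{kss} P. Kraus, A. Sivaramakrishnan and R. Snively, arXiv:1706.00771.
\bibitem{bbck} A. Belin, S. Bintanja, A. Castro and W. Knop, arXiv:2502.01734.
\bibitem{malsus} J. Maldacena and L. Susskind, hep-th/9604042.
\bibitem{ek} T. Eguchi and H. Kawai, Phys. Rev. Lett. 48 (1982) 1063.
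\bibitem{inherit} K. Furuuchi, hep-th/0505148; M. Brigante, G. Festuccia and H. Liu, hep-th/0506117.
\bibitem{shag} E. Shaghoulian, arXiv:1611.04189.
\bibitem{gg} M.R. Gaberdiel and B. Guo, arXiv:2511.07725.
\bibitem{keller} C.A. Keller, arXiv:1101.4937.
\bibitem{ekz} A. Eskin, M. Kontsevich and A. Zorich, Publ. Math. IH\'ES 120 (2014) 207, arXiv:1112.5872, Theorem 8 and eq.~(3.26) of the arXiv version.
\bibitem{lm} O. Lunin and S.D. Mathur, hep-th/0006196.
\bibitem{prr} A. Pakman, L. Rastelli and S.S. Razamat, arXiv:0905.3448.
\bibitem{dmvv} R. Dijkgraaf, G. Moore, E. Verlinde and H. Verlinde, hep-th/9608096.
\bibitem{rsz} K. Ranganathan, H. Sonoda and B. Zwiebach, hep-th/9304053.
\bibitem{emparan} R. Emparan, arXiv:2501.17470.
\end{thebibliography}

\end{document}
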